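\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}
\title{Nonuniform Thickness and Sturm Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Durumeric's thickness theorem for weighted closed curves in $\R^{n}$. A Sturm comparison shows that below the focal radius every critical point of a weighted distance function is a local minimum, and one minimization makes this statement global. The formulas for the differentiable and almost injectivity radii follow, and so does the Horizontal Collapsing Property. Upper semicontinuity of the almost injectivity radius is obtained in the $C^{1}$ topology in place of the $C^{2}$ topology.
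\end{abstract}
\maketitle

\section{Introduction}

A smooth knot $K$ in $\R^{n}$ can be thickened until its normal discs begin to meet. The radius reached in this way is the uniform thickness, or normal injectivity radius, $IR(K)$. It was computed for smooth knots in [LSDR] by R.~A.~Litherland, J.~Simon, O.~Durumeric and E.~Rawdon. Their formula was recast in terms of circles through three points in [GM] by O.~Gonzalez and J.~H.~Maddocks, carried to less regular curves in [CKS] by J.~Cantarella, R.~B.~Kusner and J.~M.~Sullivan, and extended to submanifolds in [D1] by O.~C.~Durumeric.

\medskip
\textbf{UNIFORM THICKNESS FORMULA} \emph{[LSDR]}

\emph{If $\kappa$ is the curvature of a smooth knot $K$, and $DCSD(K)$ is the length of a shortest chord normal to $K$ at both ends, then}
\[
IR(K)=\min\{(\max\kappa)^{-1},\tfrac12 DCSD(K)\}.
\]

In [D2], Durumeric replaced the tube by the union of the balls of radius $r\mu(q)$ about the points $q\in K$, for a positive weight $\mu$, and found the corresponding formula. The purpose of this article is to give a simpler proof of his theorem. Definitions 1--4 below are his, and so are Theorems 1--3, apart from slightly weaker hypotheses.

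\begin{definition}
Let $K\subset\R^{n}$ be a finite disjoint union of simple closed $C^{2}$ curves, with normal bundle $NK$, and let $\mu:K\to(0,\infty)$ be $C^{2}$. On the set $W=\{(q,w)\in NK:\|w\|\,\|\grad\mu(q)\|\le1\}$ put
\[
\exp^{\mu}(q,w)=q-\mu(q)\|w\|^{2}\grad\mu(q)+\mu(q)\sqrt{1-\|w\|^{2}\|\grad\mu(q)\|^{2}}\;w .
\]
\end{definition}

\begin{definition}
Write $D(r)=\{(q,w)\in NK:\|w\|<r\}$. The differentiable, topological and almost injectivity radii $DIR(K,\mu)$, $TIR(K,\mu)$ and $AIR(K,\mu)$ are the suprema of those $r\ge0$ for which $\exp^{\mu}$ maps, respectively,

i. $D(r)$ diffeomorphically onto its image;

ii. $D(r)$ homeomorphically onto its image;

iii. some open dense subset of $D(r)$ homeomorphically onto an open subset of $\R^{n}$.
\end{definition}

These three numbers need not agree. The main theorem compares them with two explicit radii $LR$ and $UR$, whose definitions follow its statement.

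\begin{theorem}
Let $(K,\mu)$ be as in Definition 1.

i. $LR(K,\mu)=DIR(K,\mu)\le TIR(K,\mu)\le AIR(K,\mu)=UR(K,\mu)$.

ii. If $K$ is $C^{3}$, then the set of weights with $LR(K,\mu)=UR(K,\mu)$ contains an open dense subset of $C^{3}(K,(0,\infty))$.

iii. If pairs $(K_{i},\mu_{i})$ as in Definition 1 converge to such a pair $(K_{0},\mu_{0})$ in the $C^{1}$ topology, and in particular if they do so in the $C^{2}$ topology, then
\[
\limsup_{i\to\infty}AIR(K_{i},\mu_{i})\le AIR(K_{0},\mu_{0}).
\]
\end{theorem}

\begin{definition}
Let $\sigma(x,y)=\|x-y\|/(\mu(x)+\mu(y))$ on $K\times K$. The critical points of $\sigma$ off the diagonal are the double critical pairs, and $\frac12DCSD(K,\mu)$ is the infimum of $\sigma$ over them.
\end{definition}

\begin{definition}
With primes denoting arclength derivatives, put $b=(\max|\mu'|)^{-1}$, $\Delta=\mu\mu''+\frac14\kappa^{2}\mu^{2}$ and, where $\Delta\ge0$,
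\[
\Lambda=\tfrac12(\mu^{2})''+\tfrac12\kappa^{2}\mu^{2}+\kappa\mu\sqrt{\Delta}
=(\mu')^{2}+\bigl(\tfrac12\kappa\mu+\sqrt{\Delta}\bigr)^{2}.
\]
The two focal radii and the lower and upper radii of $(K,\mu)$ are
\begin{align*}
FocRad^{0}&=\min\Bigl(b,\ \inf_{\Delta\ge0}\Lambda^{-1/2}\Bigr), &
LR&=\min\bigl(\tfrac12DCSD,\ FocRad^{0}\bigr),\\
FocRad^{-}&=\min\Bigl(b,\ \inf_{\Delta>0}\Lambda^{-1/2}\Bigr), &
UR&=\min\bigl(\tfrac12DCSD,\ FocRad^{-}\bigr).
\end{align*}
\end{definition}

The difficulty in Theorem 1 is that $\exp^{\mu}$ can be singular, and even fail to be injective, inside $D(UR)$. The next two theorems describe the failure of injectivity. Call an arc of $K$ of positive length \emph{$r$-compatible} if it is circular, of curvature $\kappa>0$, and $\mu(s)=\frac{2}{\kappa r}\cos(\frac{\kappa s}{2}+a)$ along it for some $a\in\R$. Here $r>0$ and $s$ is arclength.

\begin{theorem}
\textbf{Horizontal Collapsing Property}

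Let $\exp^{\mu}$ send two different points $(q_{1},w_{1})$, $(q_{2},w_{2})$ of $D(UR)$ to $p_{0}$. Then:

i. $q_{1}$ and $q_{2}$ are the ends of an arc $\gamma(I)$ of $K$ with the properties ii and iii.

ii. $\|w_{1}\|=\|w_{2}\|=r>0$, each $w_{i}$ is $r$ times the principal normal $N$ at $q_{i}$, and $\exp^{\mu}(\gamma(s),rN(s))=p_{0}$ for all $s\in I$.

iii. The arc is $r$-compatible, and on it $(\mu')^{2}-\mu\mu''=r^{-2}$ and $\gamma'''+\kappa^{2}\gamma'=0$. These conditions cannot hold along a whole component of $K$.
\end{theorem}

\begin{theorem}
$TIR=\min(UR,r_{*})$, where $r_{*}$ is the infimum of the $r$ for which $K$ has an $r$-compatible arc. In particular $TIR=AIR=UR$ unless there is such an arc with $r<UR$.
\end{theorem}

The proof of Theorem 1 in [D2] is the only one known to us. (The thesis [H] of K.~Huerter, which we have not seen, treats a weighted global radius of curvature.) That proof classifies the roots of an irrational equation, uses mod 2 intersection theory, and follows a sequence of double points through five cases. It then passes the singular points by applying the nonsingular case to $\mu-\varepsilon$ and taking limits of double critical pairs. Theorem 2 needs a further study of families of tangent spheres.

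We replace these steps by two facts about $f_{p}(x)=\|p-x\|/\mu(x)$. Below the level $FocRad^{-}$, each of its critical points, degenerate or not, is a local minimum (Proposition 2). Below the level $UR$, its sublevel sets are connected (Proposition 3). Two critical points below $UR$ are therefore joined by an arc on which $f_{p}$ is constant. This gives the lower bounds in Theorem 1(i) and the collapsing in Theorem 2 at the same time.

Both facts have precedents. The first rests on the inequality $\rho''+\frac14\kappa^{2}\rho\ge0$ for the distance $\rho$ from a point to a point moving along a curve. This is a case of the Sturm comparison for Ahlfors' Schwarzian derivative, developed in [CG] by M.~Chuaqui and J.~Gevirtz and in [CDO] by M.~Chuaqui, P.~Duren and B.~Osgood. Lemmas 1 and 2 of [CDO] use that comparison, for minimal surfaces, to make a function constant between two critical points. For $\mu=1$, the second fact is a familiar property of sets of positive reach; see [CM] by A.~Colesanti and P.~Manselli. From [D2] we keep the description of $\exp^{\mu}$ by critical points, the plan of the upper bound for $AIR$, the proof of Theorem 1(ii), and the computation which identifies the circle in Theorem 2. All of these are proved below, and no result of the papers just cited is assumed.

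Section 2 fixes the notation, and Section 3 contains the local analysis. All three parts of Theorem 1 are established in Section 4. Section 5 illustrates the degenerate critical points, and Section 6 treats Theorems 2 and 3.

\section{Further Notation and Definitions}

We drop $(K,\mu)$ from the names of the radii when it is fixed, and take $1/0=\inf\varnothing=\infty$. Arcs are closed, and a single point counts as an arc.

\begin{notation}
$\gamma(s)$ is a local unit speed parametrization of $K$, and functions on $K$ are regarded as functions of $s$. Thus $\grad\mu=\mu'\gamma'$, and $\gamma''=\kappa N$ where $\kappa>0$. The parts of a vector $v$ tangent and normal to $K$ are $v^{T}$ and $v^{N}$. For $p\in\R^{n}$ and $x\in K$,
\[
f_{p}(x)=\frac{\|p-x\|}{\mu(x)},\qquad F_{p}=f_{p}^{2},\qquad g(p)=\min_{K}f_{p}.
\]
The function $g$ is continuous. By a critical point of $f_{p}$ we mean one of $F_{p}$.
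\end{notation}

\begin{remark}
Only values $r\le b$ can occur in Definition 2. Indeed, $W$ is closed, so if it contains a dense subset of $D(r)$ then it contains $D(r)$, which means $r\le b$. On $D(b)$ the square root in Definition 1 is positive and $\exp^{\mu}$ is $C^{1}$.
\end{remark}

\begin{definition}
For $0\le r\le b$, we call $D(r)$ minimizing if $g(\exp^{\mu}(q,w))=\|w\|$ for all $(q,w)\in D(r)$. The minimizing radius $MR(K,\mu)$ is the supremum of such $r$.
\end{definition}

\section{Basic Properties of $\exp^{\mu}$}

\begin{proposition}
i. For $q\in K$ and $0\le R<b$, the map $w\mapsto\exp^{\mu}(q,w)$ is a bijection from $\{w\in NK_{q}:\|w\|=R\}$ onto $\{p:F_{p}'(q)=0,\ f_{p}(q)=R\}$. Hence $g(\exp^{\mu}(q,w))\le\|w\|$ on $D(b)$, and $\exp^{\mu}(D(r))=\{g<r\}$ for $r\le b$.

ii. Let $(q,w)\in D(b)$ and $p=\exp^{\mu}(q,w)$. The differential of $\exp^{\mu}$ at $(q,w)$ is singular exactly when $F_{p}''(q)=0$.
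\end{proposition}

\begin{proof}
i. Differentiating $\mu^{2}F_{p}=\|p-\gamma\|^{2}$ gives
\begin{equation}\label{first}
\mu^{2}F_{p}'=-2(p-\gamma)\cdot\gamma'-2\mu\mu'F_{p}.
\end{equation}
By Pythagoras, the two conditions on $p$ are therefore equivalent to
\[
(p-q)^{T}=-R^{2}\mu\mu'\gamma'\quad\text{and}\quad\|(p-q)^{N}\|=R\mu\sqrt{1-R^{2}(\mu')^{2}}.
\]
These equations describe the points $\exp^{\mu}(q,w)$ with $\|w\|=R$, and $w$ is recovered as
\begin{equation}\label{inverse}
w=\frac{(p-q)^{N}}{\mu\sqrt{1-(\mu')^{2}F_{p}(q)}}.
\end{equation}
The last assertions follow, since $f_{p}$ attains its minimum at a critical point.

ii. Differentiate the identity $F_{p}'(s)=0$, where $p=\exp^{\mu}(\gamma(s),w)$, along a vector $\xi$ tangent to $NK$:
\[
\nu\cdot d\exp^{\mu}(\xi)+F_{p}''(q)\,ds(\xi)=0.
\]
Here $\nu=-2\mu^{-2}\bigl(\gamma'+2\mu'\mu^{-1}(p-q)\bigr)$ is the gradient of $F_{p}'(s)$ in $p$, by \eqref{first}. It is not zero: this is clear if $\mu'=0$ or $w=0$, and otherwise $\nu^{N}\ne0$. So if $F_{p}''(q)=0$, then $d\exp^{\mu}$ is not onto. If $F_{p}''(q)\ne0$, then its kernel is tangent to the fiber $NK_{q}$. On the fiber $\exp^{\mu}$ has the smooth left inverse \eqref{inverse}, so the kernel is zero.
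\end{proof}

\begin{lemma}
Where $f=f_{p}$ is positive, put $Y=(p-\gamma)^{N}/(\mu f^{2})$. Then
\begin{equation}\label{sturm}
(\mu^{2}f')'=f\,\bigl(\|Y-\tfrac12\mu\gamma''\|^{2}-\Delta\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\|p-\gamma\|=\mu f$. The unit vector $(p-\gamma)/\rho$ has tangent part $-\rho'\gamma'$ and normal part $fY$. Differentiating $\frac12\rho^{2}$ twice, we find
\[
\rho\rho''=1-(\rho')^{2}-(p-\gamma)\cdot\gamma''=f^{2}\bigl(\|Y\|^{2}-\mu\,Y\cdot\gamma''\bigr).
\]
Hence $(\mu^{2}f')'=\mu\rho''-\rho\mu''=f\bigl(\|Y\|^{2}-\mu\,Y\cdot\gamma''-\mu\mu''\bigr)$. Now complete the square.
\end{proof}

\begin{proposition}
Let $0<r\le b$.

i. $\exp^{\mu}$ is nonsingular on $D(r)$ if and only if $r\le FocRad^{0}$.

ii. If $D(r)$ is minimizing, then $r\le FocRad^{-}$.

iii. If $(q,w)\in D(FocRad^{-})$ is singular, then $\Delta=0$, $\kappa>0$ and $w=\Lambda^{-1/2}N$ at $q$.

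iv. A critical point $q$ of $f_{p}$ with $f_{p}(q)<FocRad^{-}$ is a local minimum of $f_{p}$.
\end{proposition}

\begin{proof}
By Proposition 1, all four statements concern points $p=\exp^{\mu}(q,Rv)$ with $v\in NK_{q}$ a unit vector and $R=f_{p}(q)<b$. If $R=0$, then $F_{p}''(q)=2\mu^{-2}>0$. If $R>0$, then at $q$
\[
Y=\sqrt{R^{-2}-(\mu')^{2}}\;v\ne0,
\]
and by \eqref{sturm} $F_{p}''(q)$ has the sign of $\|Y-\frac12\mu\gamma''\|^{2}-\Delta$. So it is positive if $\Delta(q)<0$. If $\Delta(q)\ge0$, it is negative, zero or positive according as $Y$ lies inside, on or outside the sphere $S_{q}\subset NK_{q}$ with center $\frac12\mu\gamma''$ and radius $\sqrt{\Delta}$. The largest squared norm on $S_{q}$ is
\[
\bigl(\tfrac12\kappa\mu+\sqrt{\Delta}\bigr)^{2}=\Lambda-(\mu')^{2}.
\]

i, ii. As $v$ and $R\in(0,r)$ vary, $Y$ runs through all normal vectors with $\|Y\|^{2}>r^{-2}-(\mu')^{2}$. Thus $F_{p}''(q)$ takes the value zero exactly when $\Delta(q)\ge0$ and $\Lambda(q)>r^{-2}$. It takes a negative value exactly when $\Delta(q)>0$ and $\Lambda(q)>r^{-2}$, and this cannot happen if $D(r)$ is minimizing.

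iii. Here $Y\in S_{q}$, so $\Lambda(q)^{-1/2}\le R<FocRad^{-}$. This forces $\Delta(q)=0$. Then $\frac12\mu\gamma''=Y\ne0$, which gives $\kappa>0$, $v=N$ and $R^{-2}=\Lambda$.

iv. We may assume $R>0$. If $\Delta\le0$ near $q$, then $\mu^{2}f_{p}'$ is nondecreasing near $q$ by \eqref{sturm}. It vanishes at $q$, so $q$ is a local minimum. Otherwise $q$ is a limit of points with $\Delta>0$. By continuity $\Delta(q)\ge0$ and $\Lambda(q)\le(FocRad^{-})^{-2}<R^{-2}$. So $Y$ lies outside $S_{q}$, and $F_{p}''(q)>0$.
\end{proof}

\section{$DIR$ and $AIR$}

We use Proposition 2(iv) in the form of a maximum principle.

\begin{lemma}
Let $f_{p}<FocRad^{-}$ on an arc $J$. If $f_{p}|_{J}$ attains its maximum only at critical points of $f_{p}$, then it is constant.
\end{lemma}

\begin{proof}
These points are local minima, so they form an open and closed subset of $J$.
\end{proof}

For $(p,x,y)\in\R^{n}\times K\times K$, let $m(p,x,y)=\max(f_{p}(x),f_{p}(y))$. From $\|x-y\|\le\|p-x\|+\|p-y\|\le(\mu(x)+\mu(y))\,m$ we get
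\begin{equation}\label{chord}
m(p,x,y)\ge\sigma(x,y),\ \text{ with equality just for }\ p=c(x,y):=\frac{\mu(y)x+\mu(x)y}{\mu(x)+\mu(y)}.
\end{equation}

\begin{proposition}
If $m(p,x,y)<UR$, then $x$ and $y$ are joined by an arc of $K$ on which $f_{p}\le m(p,x,y)$.
\end{proposition}

\begin{proof}
Let $h(p,x,y)\in[0,\infty]$ be the infimum, over the paths in $K$ from $x$ to $y$, of the maximum of $f_{p}$ on the path. It is continuous, because a path can be prolonged by short arcs at its ends. When finite, it is attained on one of the at most two arcs from $x$ to $y$, since every path covers one of them. Clearly $h\ge m$, and we must show that $h=m$ where $m<UR$. First,
\begin{equation}\label{gap}
h>m\quad\Longrightarrow\quad h\ge FocRad^{-}.
\end{equation}
Indeed, if $m<h<FocRad^{-}$, then on an optimal arc $f_{p}$ is nonconstant and attains its maximum only at interior points. These are critical, contrary to Lemma 2.

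Fix $r<UR$. By \eqref{gap} it suffices to show that the compact set
\[
Z=\{m\le r\}\cap\{h\ge FocRad^{-}\}\subset\R^{n}\times K\times K
\]
is empty. If it is not, let $(p,x,y)$ minimize $m$ on $Z$. At this triple $h>m$, so $x\ne y$. Every nearby triple also has $h>m$, so by \eqref{gap} it either lies in $Z$ or has $m>r$. Therefore $(p,x,y)$ is a local minimum of $m$ on all of $\R^{n}\times K\times K$.

Since $m$ is convex in its first variable, $p$ minimizes $m(\cdot,x,y)$, and so $p=c(x,y)$ by \eqref{chord}. As $c$ is continuous and $\sigma(x',y')=m(c(x',y'),x',y')$ for all $x',y'$, the pair $(x,y)$ is a local minimum of $\sigma$. It is thus a double critical pair with $\sigma(x,y)\le r<\frac12DCSD$, which is impossible.
\end{proof}

\begin{corollary}
Let $\exp^{\mu}$ send two different points $(q_{1},w_{1})$, $(q_{2},w_{2})$ of $D(UR)$ to $p$. Then $q_{1}\ne q_{2}$, $f_{p}$ is constant on an arc from $q_{1}$ to $q_{2}$, and $\exp^{\mu}$ is singular at both points.
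\end{corollary}

\begin{proof}
By Proposition 1(i), $q_{1}$ and $q_{2}$ are different critical points of $f_{p}$ with values below $UR$. On the arc given by Proposition 3, a maximum of $f_{p}$ is either an interior point or one of $q_{1},q_{2}$, so it is critical. By Lemma 2, $f_{p}$ is constant on the arc. Hence $F_{p}''(q_{i})=0$, and Proposition 1(ii) applies.
\end{proof}

\begin{proposition}
$LR=DIR\le TIR\le AIR=MR=UR$.
\end{proposition}

\begin{proof}
\textbf{Claim 1.} $UR\le AIR$ and $LR\le DIR$.

The nonsingular points of $D(UR)$ form an open set $U$. It is dense, since by Proposition 2(iii) it omits at most one point from each fiber of $D(UR)$. By Corollary 1, $\exp^{\mu}$ is injective on $U$. By the Inverse Function Theorem it is then a diffeomorphism from $U$ onto an open set. Finally, $D(LR)\subset U$ by Proposition 2(i).

\textbf{Claim 2.} $AIR\le MR$.

Let $\exp^{\mu}$ map an open dense set $U\subset D(r)$ homeomorphically onto an open set. Suppose that $(q,w)\in U$, $p=\exp^{\mu}(q,w)$ and $g(p)<t<\|w\|$. Then $V=\exp^{\mu}(U\setminus\overline{D(t)})$ is an open neighborhood of $p$. By Proposition 1(i), $p\in\exp^{\mu}(D(t))$. So the preimage of $V$ in $D(t)$ is open and nonempty, and it meets $U$. This contradicts injectivity on $U$. Hence $g(\exp^{\mu}(q,w))=\|w\|$ on $U$, and by continuity on $D(r)$.

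\textbf{Claim 3.} $MR\le UR$.

Let $D(r)$ be minimizing. Then $r\le FocRad^{-}$ by Proposition 2(ii). Suppose that $(x,y)$ is a double critical pair with $R=\sigma(x,y)<r$, and let $p=c(x,y)$, so that $f_{p}(x)=f_{p}(y)=R$. Since $p$ lies between $x$ and $y$, the functions $\|\gamma-p\|$ and $\|\gamma-y\|$ have the same derivative at $x$. This derivative is $R\mu'(x)$, because $(x,y)$ is critical for $\sigma$. Thus $f_{p}'(x)=0$, and $p=\exp^{\mu}(x,Rv)$ for a unit vector $v$. For $0<t<r$, the curve $\beta(t)=\exp^{\mu}(x,tv)$ has $g(\beta(t))=t$, so
\[
\|\beta(t)-x\|=t\mu(x)\quad\text{and}\quad\|\beta(t)-y\|\ge t\mu(y),
\]
with equality at $t=R$. The derivatives of the two distances at $t=R$ are therefore $\mu(x)>0$ and $\mu(y)>0$. But their sum is zero, since $\beta(R)$ lies between $x$ and $y$. This contradiction gives $r\le\frac12DCSD$.

The claims show that $AIR=MR=UR$. Clearly $DIR\le TIR$, and $TIR\le AIR$ because $\exp^{\mu}(D(r))=\{g<r\}$ is open. With Proposition 2(i) we obtain $DIR\le\min(UR,FocRad^{0})=LR$, and Claim 1 gives equality.
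\end{proof}

The next lemma and its proof are those of [D2, Lemma 6].

\begin{lemma}
If $K$ is $C^{3}$, then $FocRad^{0}=FocRad^{-}$ for all $\mu$ in an open dense subset of $C^{3}(K,(0,\infty))$.
\end{lemma}

\begin{proof}
The operator $P\mu=\mu''+\frac14\kappa^{2}\mu$ is continuous from $C^{3}$ to $C^{1}$. So the weights for which $P\mu$ has only simple zeros form an open set $X$. For $\mu\in X$, the set $\{\Delta\ge0\}$ is the closure of $\{\Delta>0\}$, and the two focal radii agree.

To see that $X$ is dense, we construct $\varphi\in C^{3}(K)$ with $P\varphi>0$. On each component take an arc $J$ of positive length where $\kappa>0$, and a smooth function of arclength which is positive off $J$ and has integral zero. This function is $\varphi''$ for a periodic $\varphi$. After a large constant is added to $\varphi$, we have $P\varphi>0$ on $J$ and $P\varphi\ge\varphi''>0$ off $J$.

By Sard's Theorem, the critical values of the $C^{1}$ function $\psi=P\mu/P\varphi$ of one variable have measure zero. Since $P(\mu-\varepsilon\varphi)=(\psi-\varepsilon)P\varphi$, we have $\mu-\varepsilon\varphi\in X$ for almost all small $\varepsilon$.
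\end{proof}

As in the uniform case [CKS, Lemma 3], semicontinuity comes from the persistence of one strict inequality.

\begin{proposition}
If $(K_{i},\mu_{i})\to(K_{0},\mu_{0})$ in the $C^{1}$ topology, then
\[
\limsup_{i\to\infty}MR(K_{i},\mu_{i})\le MR(K_{0},\mu_{0}).
\]
\end{proposition}

\begin{proof}
Each $q\in K_{0}$ is a limit of points $q_{i}\in K_{i}$ at which the tangent lines, the weights and their gradients converge to those at $q$. Let $r>MR(K_{0},\mu_{0})$. We show that $MR(K_{i},\mu_{i})\le r$ for large $i$.

If $r\|\grad\mu_{0}(q)\|>1$ for some $q$, the same holds for $\mu_{i}$ at $q_{i}$ when $i$ is large, and $MR(K_{i},\mu_{i})\le b(K_{i},\mu_{i})<r$. Otherwise $r\le b(K_{0},\mu_{0})$ and $D(r)\subset NK_{0}$ is not minimizing. So there are $(q,w)\in NK_{0}$ and $z\in K_{0}$ with
\[
\|w\|<r,\qquad\|w\|\,\|\grad\mu_{0}(q)\|<1,\qquad\|\exp^{\mu_{0}}(q,w)-z\|<\|w\|\,\mu_{0}(z).
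\]
The orthogonal projections $w_{i}$ of $w$ to the normal spaces of $K_{i}$ at $q_{i}$ converge to $w$. For large $i$ the three inequalities therefore hold for $\mu_{i},q_{i},w_{i},z_{i}$, and again $MR(K_{i},\mu_{i})\le r$.
\end{proof}

\section{Examples}

No proof depends on this section.

\begin{example}
For $\mu=1$ we have $\Delta=\frac14\kappa^{2}$ and $\Lambda=\kappa^{2}$. Both focal radii equal $(\max\kappa)^{-1}$, and Proposition 4 reduces to the Uniform Thickness Formula.
\end{example}

\begin{example}
These two weights come from [D2, Examples 1 and 4]. Let $\gamma(s)=(\cos s,\sin s)$ for $|s|<1$ and $p=(-1,0)$, so that $\|p-\gamma\|=2\cos\frac{s}{2}$.

A. If $\mu=\cos\frac{s}{2}$, then $\Delta=0$ and $f_{p}=2$ identically. The arc is $2$-compatible.

B. If $\mu=1-\frac{s^{2}}{8}$, then $\Delta=-\frac{1}{32}s^{2}\mu\le0$ and $f_{p}=2+\frac{1}{192}s^{4}+O(s^{6})$.

In both cases the second derivative test at $s=0$ is inconclusive. The identity \eqref{sturm} detects the minimum because it also holds at the noncritical points.
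\end{example}

\section{$AIR$ and $TIR$}

By Corollary 1, it remains to find the arcs on which some $f_{p}$ is constant. The computation is a rearrangement of the one in [D2, Proposition 11].

\begin{proposition}
Let $0<r<b$, and let $\kappa>0$, $\Delta=0$ and $\Lambda=r^{-2}$ on an arc $\gamma(I)$ of positive length. Then $(\mu')^{2}-\mu\mu''=r^{-2}$ on $I$, and the following are equivalent:

i. $\eta(s)=\exp^{\mu}(\gamma(s),rN(s))$ is constant on $I$;

ii. $\gamma$ is $C^{3}$ on $I$ and $\gamma'''+\kappa^{2}\gamma'=0$;

iii. $\gamma(I)$ is $r$-compatible.
\end{proposition}

\begin{proof}
The hypotheses say that
\begin{equation}\label{ode}
\mu''=-\tfrac14\kappa^{2}\mu\quad\text{and}\quad r^{-2}=(\mu')^{2}+\tfrac14\kappa^{2}\mu^{2}=(\mu')^{2}-\mu\mu''.
\end{equation}
Hence $\sqrt{1-r^{2}(\mu')^{2}}=\frac12r\kappa\mu$, and
\[
\eta=\gamma-r^{2}\mu\mu'\gamma'+\tfrac12r^{2}\mu^{2}\gamma''.
\]
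If $\eta$ is constant, this equation shows that $\gamma''$ is $C^{1}$. Whenever $\gamma''$ is $C^{1}$, \eqref{ode} gives
\[
\eta'=\bigl(1-r^{2}(\mu')^{2}-r^{2}\mu\mu''\bigr)\gamma'+\tfrac12r^{2}\mu^{2}\gamma'''=\tfrac12r^{2}\mu^{2}(\kappa^{2}\gamma'+\gamma''').
\]
So i and ii are equivalent. Under ii, $(\kappa^{2})'=2\gamma''\cdot\gamma'''=0$. Then $\gamma'$ turns at the constant rate $\kappa$ in a fixed plane, so the arc is circular, and \eqref{ode} integrates to $\mu=\frac{2}{\kappa r}\cos(\frac{\kappa s}{2}+a)$. Conversely, every circular arc satisfies ii.
\end{proof}

\subsection{Proofs of the Theorems}

Part i of \textbf{Theorem 1} is Proposition 4, and part ii follows from Lemma 3. Part iii is Proposition 5, since $AIR=MR$.

\begin{proof}
\textbf{Theorem 2}

By Corollary 1, $f_{p_{0}}$ has a constant value $r=\|w_{1}\|=\|w_{2}\|$ on an arc $\gamma(I)$ from $q_{1}$ to $q_{2}\ne q_{1}$. By Proposition 1, for each $s\in I$ there is a unique $w(s)$ of length $r$ with $\exp^{\mu}(\gamma(s),w(s))=p_{0}$, and $\exp^{\mu}$ is singular there. Proposition 2(iii) gives $r>0$, $\kappa>0$, $\Delta=0$, $\Lambda=r^{-2}$ and $w(s)=rN(s)$. Proposition 6 now yields $r$-compatibility and the two equations. Finally, $\mu''<0$ on a compatible arc, whereas $\mu''\ge0$ at a minimum of $\mu$ on each component.
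\end{proof}

\begin{proof}
\textbf{Theorem 3}

An $r$-compatible arc has $\kappa>0$, $\Delta=0$ and $\Lambda=r^{-2}$. If $r<UR$, Proposition 6 shows that $\exp^{\mu}$ identifies different vectors of length $r$, so $TIR\le r$. With $TIR\le UR$ this gives $TIR\le\min(UR,r_{*})$. If $t<\min(UR,r_{*})$, then by Theorem 2 $\exp^{\mu}$ is injective on the compact set $\overline{D(t)}$. It is therefore a homeomorphism from that set onto its image, and $t\le TIR$.
\end{proof}

\section{References}

[CKS]\qquad J. Cantarella, R. B. Kusner and J. M. Sullivan, \textit{On the minimum ropelength of knots and links}, Invent. Math. \textbf{150} (2002), 257--286.

[CDO]\qquad M. Chuaqui, P. Duren and B. Osgood, \textit{Ahlfors--Weill extensions for a class of minimal surfaces}, arXiv:1005.4937.

[CG]\qquad M. Chuaqui and J. Gevirtz, \textit{Simple curves in $\R^{n}$ and Ahlfors' Schwarzian derivative}, Proc. Amer. Math. Soc. \textbf{132} (2004), 223--230.

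[CM]\qquad A. Colesanti and P. Manselli, \textit{On geometric properties of sets of positive reach in $\mathbf{E}^{d}$}, arXiv:math/0703634.

[D1]\qquad O. C. Durumeric, \textit{Thickness formula and $C^{1}$-compactness of $C^{1,1}$ Riemannian submanifolds}, arXiv:math/0204050.

[D2]\qquad O. C. Durumeric, \textit{Nonuniform thickness and weighted distance}, Topology Appl. \textbf{156} (2009), 1578--1608; arXiv:0705.2407. Numbered statements are cited from the arXiv text revised in July 2008.

[GM]\qquad O. Gonzalez and J. H. Maddocks, \textit{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA \textbf{96} (1999), 4769--4773.

[H]\qquad K. Huerter, \textit{Non uniform thickness and weighted global radius of curvature of smooth curves}, Ph.D. thesis, University of Iowa, 2009.

[LSDR]\qquad R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, \textit{Thickness of knots}, Topology Appl. \textbf{91} (1999), 233--244.

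\end{document}
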